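# An infinite cascade of exceptional points in the quasinormal spectra of the Kerr-Newman black hole

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the gravito-electromagnetic quasinormal mode (QNM) spectrum of the Kerr-Newman (KN) black hole contains infinitely many exceptional points, where the eigenvalue repulsion between mode families turns into coalescence. Starting from Hintz's separated equations, we derive an exact quantization condition that treats damped and near-horizon modes together. It implies that a damped mode of the extremal black hole cannot disappear through the branch cut at the superradiant frequency without producing infinitely many exceptional points. We prove that such a disappearance takes place for every sufficiently large azimuthal number $m$. For a simple transversal crossing of the cut, at any $m$, we also obtain the asymptotic positions of the exceptional points. This law agrees with the published $\ell=m=2$ data.

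**Introduction.**

The KN family describes the stationary black holes of Einstein-Maxwell theory, and its QNMs govern the ringdown of a charged merger remnant. Dias *et al.* [1,2] computed the least damped of these modes and found that the photon sphere (PS) and near-horizon (NH) families repel each other close to extremality. They also gave a matched asymptotic formula for NH modes of fixed overtone. They placed the transition between the two regimes at the spin $a_\star$ where a separation constant $\lambda_2$ vanishes.

Hintz has since separated the perturbation equations [3], which has led to new numerical [4] and near-extremal [5] studies. The repulsions are now attributed to *exceptional points* (EPs), at which two frequencies and their eigenfunctions merge. Four were located in [6] and 42 in [7], many of them in ladders that approach extremality. For a massive scalar on Kerr, Ref. [8] gave evidence for an infinite cascade and traced it to a single damped mode. Ref. [9] found similar sequences for scalars on KN. To our knowledge the evidence is numerical, and no EP of the gravito-electromagnetic KN spectrum has been proved to exist.

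Here we prove that there are infinitely many (Theorem 4), isolate the mechanism (Theorem 2) and derive their asymptotic law (Theorem 3). The qualitative picture is that of [8]. Our quantization condition builds on the monodromy approach to black hole scattering [10] and on the recovery of Stokes data from merging singular points [11]. EP sequences governed by a similar exponential factor arise for Schwarzschild with a distant potential bump [12].

**Formulation of the problem.**

Set $M=1$, take $a,Q>0$ and $m\ge2$, and define

$$\epsilon=\sqrt{1-a^2-Q^2},\qquad x=r-1,\qquad \Delta=x^2-\epsilon^2,\qquad k=(1+a^2+\epsilon^2)\,\omega-am .$$

We use $(a,\epsilon)$ as black hole parameters and $k$ as frequency. The horizons are at $x=\pm\epsilon$. With $\Omega_H=a/(r_+^2+a^2)$ and $2\pi T_H=\epsilon/(r_+^2+a^2)$,

$$\frac{\omega-m\Omega_H}{2\pi T_H}=\frac k\epsilon+2\omega .\tag{1}$$

Let $\gamma_1=(1+Q^2)/(1-Q^2)$ and $\gamma_2=2Q/(1-Q^2)$, so that $\gamma_1^2-\gamma_2^2=1$. For modes $e^{-i\omega t+im\phi}$, Hintz [3] separates the negative-spin radiative system, which contains the fields $\psi_{-2},\psi_{-1}$ of [1]. In the basis of [4,7], the angular equation is $H\chi=\lambda\chi$ with

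$$H=\begin{pmatrix}\Theta_1& i(\partial_\theta+\Theta_0)\\ i(\partial_\theta-\Theta_0)&-\Theta_1\end{pmatrix},\qquad \begin{aligned}\Theta_0&=\tfrac32\cot\theta-\frac m{\sin\theta}+\gamma_1a\omega\sin\theta,\\ \Theta_1&=-\frac3{2Q}+\gamma_2a\omega\cos\theta .\end{aligned}\tag{2}$$

For real $\omega$, $H$ is essentially self-adjoint on $C_c^\infty((0,\pi);\mathbb C^2)$ and has compact resolvent [3, Lemma 1]. Changing $\omega$, $a$ or $\epsilon$ is a bounded perturbation. A *branch* will mean an algebraically simple eigenvalue $\lambda$, which then depends analytically on $(k,a,\epsilon^2)$.

The radial equation for $Y=(w,f)$ is

$$w'=h_-f,\qquad \Delta f'=h_+w+bf,\tag{3}$$

$$h_\pm=\gamma_2\omega(r-Q^2)+\frac{3i}{2Q}\pm i\lambda,\qquad b=2i(k+2\omega x+\gamma_1\omega\Delta)-4x .$$

The exponents at the event horizon are $0$ and $\rho=-2+i(k/\epsilon+2\omega)$. For $\rho\notin\mathbb Z$, the ingoing solution $Y_{\rm in}$ is the one holomorphic at $x=\epsilon$, normalized by $w(\epsilon)=1$. At infinity $w\sim e^{i(\gamma_1\pm1)\omega x}$ up to powers. The outgoing solution $Y_\infty$ has the upper sign. For $\operatorname{Re}\omega>0$ it is singled out by being subdominant as $x\to+i\infty$.

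QNMs are the zeros in $k$ of $\det(Y_{\rm in},Y_\infty)$ along a branch. An EP is a multiple zero with $\rho\notin\mathbb Z$. The mode function there is unique up to scale, so an EP is a coalescence of eigenfunctions as well as of frequencies. We use the classical theory of irregular singular points [13] without further comment.

**Analytical analysis and eigenvalue repulsion.**

As $\epsilon\to0$ the NH modes condense into a branch cut along $\operatorname{Re}k=0$, $\operatorname{Im}k<0$, as they do for Kerr [14,15]. The following condition is valid across this cut.

**Proposition 1.** *Let $(k,a)$ range over a compact set with $\operatorname{Im}k<0$ and $\operatorname{Re}\omega>0$, on which a branch is defined. For small $\epsilon$ there are continuous functions $A_\pm(k,a,\epsilon)$, holomorphic in $k$, with $A_\pm=A_\pm^0(k,a)+O(\epsilon^2)$ uniformly and with the following property. For $\epsilon>0$ and $\rho\notin\mathbb Z$, the QNMs are, with multiplicity, the zeros of*

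$$F=A_+-e^{-(\omega-m\Omega_H)/T_H}A_- .\tag{4}$$

*Up to non-vanishing factors, $A^0_+$ and $A^0_-$ are the QNM determinant of the extremal black hole, continued from $\operatorname{Im}k>0$ through $\operatorname{Re}k>0$ and $\operatorname{Re}k<0$ respectively.*

The proof is in part A of the Supplemental Material. The zeros of $A^0_+$ to the right of the cut are damped modes of the extremal black hole. Where $A_-\neq0$, put $G=e^{4\pi\omega}A_+/A_-$. By (1), $F=0$ becomes $G=e^{-2\pi k/\epsilon}$. Where $G$ has a continuous logarithm, this reads

$$\frac k\epsilon+\frac{\ln G}{2\pi}=-in,\qquad n\in\mathbb Z.\tag{5}$$

This is the NH ladder at overtones $n\sim1/\epsilon$, beyond the range of the fixed-overtone formula of [1]. Its regular spacing breaks down where a damped mode meets the cut, since $G$ vanishes there.

Fix a branch, an interval $I=[a_1,a_2]\subset(0,1)$ and a rectangle

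$$\Sigma=\{0\le\operatorname{Re}k\le L,\ \ \beta_1\le-\operatorname{Im}k\le\beta_2\},\qquad\beta_1>0 .$$

We say that *a damped mode is absorbed by the cut* if:

1. $A_+^0\ne0$ on the top, bottom and right edges of $\Sigma$ for all $a\in I$;
2. $A_-^0\neq0$ on the left edge for all $a\in I$;
3. $A^0_+$ has a zero in the interior of $\Sigma$ at $a=a_1$, and no zero in $\Sigma$ at $a=a_2$.

These conditions involve only extremal black holes.

**Theorem 2.** *If a damped mode is absorbed by the cut, there are infinitely many EPs with $a\in I$. They include a sequence with $\epsilon\to0$ and $\operatorname{dist}(k,\Sigma)\to0$.*

*Proof.* Enlarge $\Sigma$ to $\Sigma'$ by moving its left edge to $\operatorname{Re}k=-\delta$. Let $S=\Sigma'\cap\{|\operatorname{Re}k|\le\delta\}$, and let $B_1,B_2\subset\Sigma'$ be bands of width $d$ along the top and bottom edges. By compactness we can take $\delta$, $d$ and then $\epsilon_0$ so small that, for $a\in I$ and $0\le\epsilon\le\epsilon_0$:

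- $A_-\ne0$ on $S$;
- $A_+\neq0$ on the bands and on the right edge;
- $A_+\neq0$ on all of $\Sigma'$ when $a=a_2$.

We also arrange that the zero in condition 3 lies outside the bands.

For $\operatorname{Re}k\ge\delta$ the second term of (4) is exponentially small, and on $\operatorname{Re}k=-\delta$ it dominates. Hence, for small $\epsilon_0$, $F$ has no zeros on the vertical edges of $\Sigma'$. Its zeros in the bands, and all its zeros at $a=a_2$, lie in $S$.

The function $G$ has a bounded continuous logarithm on each of the boxes $(B_i\cap S)\times I\times[0,\epsilon_0]$ and $S\times\{a_2\}\times[0,\epsilon_0]$. A zero moving continuously in one of them therefore keeps its integer $n$ in (5), and

$$-\operatorname{Im}k=\epsilon n+O(\epsilon).\tag{6}$$

Suppose that all zeros of $F$ in $\Sigma'$ are simple for $a\in I$ and $0<\epsilon\le\epsilon_0$. At $a=a_1$, Rouché's theorem gives a fixed positive number of zeros in a small disc about the zero of $A^0_+$. Being simple, they depend continuously on $\epsilon\in(0,\epsilon_0]$. Choose one and continue it in $a$ at fixed $\epsilon$. It cannot reach a vertical edge, and by (6) it can enter a band only to a depth $O(\epsilon)<d$. It therefore extends to a continuous function $k(a,\epsilon)\in\Sigma'$ on $I\times(0,\epsilon_0]$.

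At $a=a_2$ this zero has an integer $n$ that is continuous in $\epsilon$, hence constant. Then (6) gives $\operatorname{Im}k\to0$ as $\epsilon\to0$, which contradicts $-\operatorname{Im}k\ge\beta_1$. So $F$ has multiple zeros in $\Sigma'$ for arbitrarily small $\epsilon$ and $\delta$.

It remains to check that $\rho\notin\mathbb Z$ at these zeros. In $S$, a multiple zero obeys $e^{-2\pi k/\epsilon}=-\epsilon\,\partial_kG/2\pi=O(\epsilon)$. Elsewhere in $\Sigma'$ this exponential is smaller still. Thus $|e^{2\pi i\rho}|<1$. ∎

**Theorem 3.** *Suppose that $A^0_+$ has a simple zero $k_D(a)$ with $k_D(a_c)=-i\beta$, $\beta>0$, and $\operatorname{Re}k_D'(a_c)\ne0$. Suppose also that $A_-^0(-i\beta,a_c)\neq0$. Then for every large integer $n$ there is an EP of order exactly two, with $n\epsilon_n\to\beta$ and*

$$\frac{\omega_n-m\Omega_H}{2\pi T_H}=-in+\frac1{2\pi}\ln\frac1{2\pi T_H}+C+o(1),\tag{7}$$

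$$a_n=a_c+\frac{\epsilon_n\ln(1/\epsilon_n)}{2\pi\operatorname{Re}k_D'(a_c)}+O(\epsilon_n),\tag{8}$$

*where $C$ is a complex constant.*

*Proof.* A multiple zero of $G-e^{-2\pi k/\epsilon}$ is a solution of

$$G+\frac\epsilon{2\pi}\partial_kG=0,\qquad e^{-2\pi k/\epsilon}=-\frac\epsilon{2\pi}\partial_kG .$$

Near the crossing $\partial_kG\ne0$. The first equation therefore has a unique solution $k=k_D(a)+O(\epsilon)$, continuous in $(a,\epsilon)$. The second becomes

$$\frac k\epsilon=-in+\frac1{2\pi}\ln\Big(\frac{-2\pi}{\epsilon\,\partial_kG}\Big).\tag{9}$$

With $\epsilon=\tau/n$, this is $k_D(a)+i\tau=O(n^{-1}\ln n)$, with a continuous right side. The real map $(a,\tau)\mapsto k_D(a)+i\tau$ has a non-degenerate zero at $(a_c,\beta)$. By Brouwer degree there is a solution for every large $n$, and these solutions converge to $(a_c,\beta)$.

Equations (9) and (1) give (7), and the real part of (9) gives (8). At the EP, the second derivative of $G-e^{-2\pi k/\epsilon}$ is $\partial_k^2G+2\pi\partial_kG/\epsilon$, which is non-zero for small $\epsilon$. ∎

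Equation (7) can be compared with the six members of the gravitational $\ell=m=2$ ladder in Table II of [7]. Writing $\varpi$ for the left side of (7), their entries give:

| Overtone pair | 0,1 | 1,2 | 2,3 | 3,4 | 4,5 | 5,6 |
|---|---|---|---|---|---|---|
| $-\operatorname{Im}\varpi$ | 1.42 | 2.40 | 3.39 | 4.39 | 5.38 | 6.38 |
| $\operatorname{Re}\varpi$ | 1.509 | 1.601 | 1.661 | 1.705 | 1.739 | 1.768 |
| $\operatorname{Re}\varpi+\frac{1}{2\pi}\ln(2\pi T_H)$ | 0.886 | 0.876 | 0.871 | 0.868 | 0.866 | 0.865 |

The first row advances in unit steps and the last row settles to a constant, as (7) requires. No parameter has been fitted.

**Full cascade at large $m$.**

We now prove that absorption occurs. For $|a-\frac12|=O(1/m)$ and large $m$, the lowest eigenvalues of $H^2$ at $k=\epsilon=0$ are labelled by $j=0,1,\dots$ and a sign (part B):

$$\lambda^2=m^2\Big(\frac{1-2a^2}{1+a^2}\Big)^2+m\,e_{j,\pm}+o(m),\qquad e_{j,\pm}=\frac{2\sqrt6}5\big(2j+1\pm\sqrt2\big).\tag{10}$$

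**Theorem 4.** *Fix $(j,\pm)$. For every sufficiently large $m$, the corresponding branch contains infinitely many EPs, which accumulate at extremality. They can be taken to satisfy*

$$a=\frac12+\frac{5\sqrt6}{32m}\big(2j+1\pm\sqrt2\big)+o(1/m),\qquad C_1m^{-3}\le-\operatorname{Im}\omega\le C_2m^{-3},\tag{11}$$

*with constants $C_1,C_2>0$ independent of $m$.*

For the branch $(0,-)$, the spin in (11) reproduces the first two terms of the WKB expansion of $a_\star$ given in [1] for the dominant $\ell=m$ family.

*Proof.* Define the near-horizon exponent $\nu$ (compare [5]) by

$$\nu^2=\Big[\lambda^2-\frac{9a^2}{4Q^2}-4a^2\omega^2\Big]_{k=\epsilon=0}.\tag{12}$$

In the notation of [1], $\lambda_2=4(1+a^2)^2\nu^2$. By (10), $\nu^2/m=e_{j,\pm}-\frac{64}{25}m(a-\frac12)+o(1)$. Given $\nu_1>0$ and large $m$, continuity then gives an interval $I=[a_1,a_2]$ on which $0\le\nu^2\le\nu_1^2$, with $\nu^2(a_1)=\nu_1^2$ and $\nu^2(a_2)=0$. It lies at the spin stated in (11).

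Put $\omega_*=2m/5$, $X=4\omega_*^2x$ and $s=16\omega_*^3k$. Part C shows that the extremal radial equation tends to the modified Mathieu equation

$$(X\partial_X)^2\psi=\Big(\nu^2-X-\frac sX\Big)\psi .\tag{13}$$

Let $D(s,\nu^2)$ be the Wronskian of the solution that decays as $X\to\infty$ along $\arg X=2\pi/3$ and the solution that decays as $X\to0$ along $\arg(s/X)=2\pi/3$. It is holomorphic in $\ln s$. Part C also shows that, after removal of non-vanishing factors,

$$A^0_+-D(s,\nu^2)\to0,\qquad A^0_--D(e^{2\pi i}s,\nu^2)\to0\qquad(m\to\infty),\tag{14}$$

uniformly for $a\in I$ and $s$ in compact subsets of $-\pi<\arg s<0$.

Take $\nu_1$ large and fixed. By Lemma 6 in part D, the zeros of $D$ with $-\pi/2\le\arg s\le0$ and $0\le\nu^2\le\nu_1^2$ form a compact set that avoids the real $s$ axis. They therefore lie in a rectangle $\Sigma$ and avoid its top, bottom and right edges. The same lemma gives an interior zero at $\nu=\nu_1$, no zero at $\nu=0$, and $D(e^{2\pi i}s,\nu^2)\ne0$ on the left edge.

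By (14) and Hurwitz's theorem, conditions 1–3 hold for KN once $m$ is large. Theorem 2 gives the EPs, and the scaling $k=s/16\omega_*^3$ gives the bounds on $\operatorname{Im}\omega$. ∎

The proof also refines the picture of [1,2], in which the PS mode runs into the real frequency $m\Omega_H$ at $\lambda_2=0$. At large $m$ the damped modes in $\Sigma$ leave through the cut earlier, while $\lambda_2>0$, and with a small but non-zero decay rate.

Two points remain open. We have not computed how large $m$ must be in Theorem 4, so for $\ell=m=2$ an infinite cascade is conditional on the hypothesis of Theorem 2 or 3. We also have not proved that the large-$m$ crossings are simple and transversal. Theorem 4 does not need this, but the laws (7) and (8) do.

## Supplemental Material

### A. The quantization condition

Choose $\beta>0$ with $-\operatorname{Im}k\ge\beta$ on the compact set. For small $x_0$ and $\epsilon<x_0/2$, we have $\operatorname{Re}b\ge\beta$ on $[-x_0,x_0]$. The non-zero exponent at the *inner* horizon has negative real part, so there is a solution $v$ holomorphic at $x=-\epsilon$ with $w(-\epsilon)\ne0$. Its ratio $\zeta=f/w$ obeys

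$$\Delta\zeta'=h_++b\zeta-\Delta h_-\zeta^2,\qquad\zeta(-\epsilon)=-h_+/b .\tag{15}$$

Let $t$ be the distance from $-\epsilon$. On both $[-x_0,-\epsilon)$ and $(-\epsilon,\epsilon)$,

$$|\Delta|\,\frac{d|\zeta|}{dt}\le|h_+|-\beta|\zeta|+|\Delta h_-||\zeta|^2 .$$

Take $Z>2\sup|h_+|/\beta$ and shrink $x_0$ until $x_0^2Z\sup|h_-|\le\beta/4$. The disc $|\zeta|\le Z$ is then invariant, so $|\zeta|\le Z$ on $[-x_0,\epsilon)$. Normalize $v$ by $w(-x_0)=1$. Then $w=\exp\int h_-\zeta\,dx$ has a non-zero limit $N$ at $x=\epsilon$, and $N$ is holomorphic in $k$.

Let $v_\downarrow$ and $v_\uparrow$ be the continuations of $v$ to $x_0$ along the lower and upper halves of the circle $|x|=x_0$. Define

$$A_+=\det(v_\downarrow,Y_\infty)\big|_{x_0},\qquad A_-=\det(v_\uparrow,Y_\infty)\big|_{x_0}.$$

For small $\epsilon$ we have $\operatorname{Re}\rho>0$, so the solution $Y_\rho$ with exponent $\rho$ vanishes at $x=\epsilon$. Hence $v_\uparrow=NY_{\rm in}+N'Y_\rho$ for some $N'$ when $\rho\notin\mathbb Z$. Since $v$ is single-valued at $-\epsilon$, $v_\downarrow$ differs from $v_\uparrow$ by one anticlockwise turn about $x=\epsilon$. Thus $v_\downarrow=NY_{\rm in}+e^{2\pi i\rho}N'Y_\rho$, and

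$$A_+-e^{2\pi i\rho}A_-=N\,(1-e^{2\pi i\rho})\det(Y_{\rm in},Y_\infty)\big|_{x_0}.$$

By (1), $e^{2\pi i\rho}=e^{-(\omega-m\Omega_H)/T_H}$. This proves (4).

At $\epsilon=0$, let $v$ be the solution with $w$ tending to a non-zero constant as $x\to0^-$. Its ratio $\zeta_0$ has a differentiable asymptotic power series there, uniformly in the parameters. So $\zeta_0'$ is bounded, and $|\zeta_0|\le Z$ as before.

The coefficients in (15) depend analytically on $\epsilon^2$, so $\zeta_0$ satisfies (15) up to $O(\epsilon^2)$. The difference $\xi=\zeta-\zeta_0$ obeys

$$\Delta\xi'=\big[b-\Delta h_-(\zeta+\zeta_0)\big]\xi+O(\epsilon^2),$$

and the bracket has real part at least $\beta/2$. Since $\xi$ is bounded and $\int dx/\Delta$ diverges at $-\epsilon$, integration towards $-x_0$ gives $\xi=O(\epsilon^2)$. Transport along the circle and $Y_\infty$ are analytic in $\epsilon^2$. Therefore $A_\pm=A^0_\pm+O(\epsilon^2)$.

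Finally, the two behaviours at the extremal horizon are $w\sim1$ and $w\sim e^{-2ik/x}$, up to powers. The first is the ingoing one, and it is subdominant for $0<\arg(k/x)<\pi$. This sector contains $\arg x=-\pi$ when $-\pi<\arg k<0$, and contains $\arg x=\pi$ when $\pi<\arg k<2\pi$. So $v_\downarrow$ and $v_\uparrow$ are the two continuations of the extremal ingoing solution. ∎

### B. Angular eigenvalues at large $m$

At $k=\epsilon=0$ we have $a\omega=mc$ with $c=a^2/(1+a^2)$, and $1-\gamma_1c=(2a^2-1)/(1+a^2)$. In terms of Pauli matrices,

$$H^2=-\partial_\theta^2+\Theta_0^2+\Theta_1^2+\Theta_1'\sigma_2+\Theta_0'\sigma_3,$$

and $C_c^\infty$ is a form core. Using $\gamma_1^2-\gamma_2^2=1$, the part of order $m^2$ in the potential is

$$m^2\big[(1-\gamma_1c)^2+\cot^2\theta-c^2\cos^2\theta\big].$$

The rest is $O(m/\sin^2\theta)$, and at $\theta=\pi/2$ it equals $-m\gamma_2c\,\sigma_2+O(1)$.

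Put $y=\sqrt m\,(\theta-\pi/2)$. Then $[H^2-m^2(1-\gamma_1c)^2]/m=-\partial_y^2+U_m(y)$. For $a-\frac12=O(1/m)$, we have $U_m\ge y^2/2-\text{const}$ and

$$U_m\to\tfrac{24}{25}\,y^2-\tfrac{4\sqrt3}5\,\sigma_2$$

locally uniformly. Each eigenvalue converges to the corresponding oscillator eigenvalue, by the usual min-max argument [16]. Cut-off oscillator states give the upper bound, and the confining estimate gives compactness and hence the lower bound. This proves (10).

The numbers $e_{j,\pm}$ are distinct because $\sqrt2$ is irrational. Also $|\lambda|=2m/5+O(1)$. Each of these eigenvalues of $H$ is therefore simple, and its distance from the rest of the spectrum is bounded below uniformly in $m$. For $k=O(m^{-3})$ the operator changes by $O(m^{-3})$ in norm. The eigenvalue thus continues to a branch, along which $\lambda^2$ changes by $O(m^{-2})$.

### C. The Mathieu limit

We use a simple form of the Weyl-Sims argument [17].

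**Lemma 5.** *Let $(p_n\psi_n')'=V_n\psi_n$ on $[t_0,\infty)$, with $\operatorname{Re}p_n>0$ and $\operatorname{Re}V_n\ge1$. Suppose that $p_n\to p$ and $V_n\to V$ locally uniformly, where $p$ is constant and $\operatorname{Re}p>0$. If $\psi_n\not\equiv0$ and $p_n\bar\psi_n\psi_n'\to0$ at infinity, then $\psi_n(t_0)\ne0$. Moreover $\psi_n/\psi_n(t_0)$ converges locally in $C^1$ to the unique $H^1$ solution of $p\psi''=V\psi$ with $\psi(t_0)=1$.*

*Proof.* The function $J_n=\operatorname{Re}(p_n\bar\psi_n\psi_n')$ has derivative $\operatorname{Re}p_n|\psi_n'|^2+\operatorname{Re}V_n|\psi_n|^2$ and tends to zero. So $J_n<0$, and $\psi_n$ has no zeros. Normalize the Cauchy data at $t_0$ to unit length. Any subsequential limit is a non-trivial solution with $J\le0$, so it lies in $H^1$ and has $J<0$. Two $H^1$ solutions have a constant, integrable Wronskian, and are therefore proportional. ∎

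Now set $\epsilon=0$, and write

$$\eta=\frac{h_-'}{2h_-},\qquad g=i\gamma_1\omega+\eta,\qquad B=-ik+(1-2i\omega)x-gx^2 .$$

Eliminating $f$ from (3) gives $(x^2w')'+2Bw'=h_+h_-w$. The substitution $w=x^{-1/2}e^{-\int B\,dx/x^2}\psi$ turns this into $(x\partial_x)^2\psi=V\psi$, with $V=\frac14+B'+B^2/x^2+h_+h_-$. Using $1-Q^2=a^2$ and $\eta'=-2\eta^2$, we find

$$\begin{aligned}V={}&\lambda^2-\frac{9a^2}{4Q^2}-4a^2\omega^2+2ikg-\frac{k^2}{x^2}-\frac{(4\omega+2i)k}{x}\\&+\Big[-4\omega^2+i\omega\Big(\frac6{a^2}-4\gamma_1\Big)-4(1-i\omega)\eta\Big]x+\big[-\omega^2+2i\gamma_1\omega\eta+3\eta^2\big]x^2 .\end{aligned}\tag{16}$$

Here $\eta=1/[2(x-x_s)]$, where $x_s$ is the zero of $h_-$. As $m\to\infty$, $x_s$ approaches one of the points $-\frac14\pm\frac i{4\sqrt3}$, whose arguments are $\pm5\pi/6$. So $\eta$ is uniformly bounded near $x=0$ and on the sector $0\le\arg x\le2\pi/3$. In that region, part B and (16) give

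$$V=\nu^2+O(m^{-2})-\big(1+O(\tfrac1m)\big)X-\big(1+O(\tfrac1m)\big)\frac{X^2}{16\omega_*^2}-\big(1+O(\tfrac1m)\big)\frac sX-\frac{s^2}{16\omega_*^2X^2}.$$

This tends to the potential of (13), locally uniformly in $\ln X$.

On the ray $\arg X=2\pi/3$, both $-X$ and $-X^2$ have real part equal to half their modulus. So $\operatorname{Re}V\ge1$ for $|X|\ge X_0$, with $X_0$ independent of $m$. The same holds on the ray $\arg(s/X)=2\pi/3$ for $|s/X|\ge X_0$.

Up to powers, the outgoing solution is $\psi\sim e^{i\omega x}$ and the ingoing one is $\psi\sim e^{ik/x}$. They decay exponentially on the first and second ray respectively. Normalize each to $1$ at the start of its ray, and do the same in the definition of $D$. Lemma 5, with $t=\pm\ln|X|$, applies along any sequence with $m\to\infty$ and convergent $(\ln s,\nu^2)$. Continuous dependence on compact sets of $\ln X$ then gives convergence of the Wronskians. By the last paragraph of part A, this is (14).

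### D. Zeros of the Mathieu determinant

**Lemma 6.** *Let $\nu\ge0$.*

*(a) $D\ne0$ for $\arg s=3\pi/2$ and for $\arg s=0$.*

*(b) There are absolute constants $c_1,c_2>0$ such that every zero with $-\pi/2\le\arg s\le0$ satisfies $c_1\le|s|^{1/2}\le c_2\nu^2$. In particular there is none at $\nu=0$.*

*(c) As $\nu\to\infty$, there is a zero with $\sqrt s=\frac12\nu^2-\frac{i}{2\sqrt2}\nu+o(\nu)$, and hence with $-\pi/2<\arg s<0$.*

*Proof.* With $X=\sqrt s\,e^z$, Eq. (13) becomes $\psi_{zz}=(\nu^2-2\sqrt s\cosh z)\psi$. At a zero of $D$ there is a solution that decays as $X\to\infty$ throughout $0<\arg X<2\pi$, and as $X\to0$ throughout $0<\arg(s/X)<2\pi$.

If $\arg s=3\pi/2$, this solution decays at both ends of the real $z$ axis. Multiplying by $\bar\psi$, integrating and taking the imaginary part gives $\int\cosh z\,|\psi|^2dz=0$, which is impossible.

Now let $-\pi/2\le\arg s\le0$. Put $q=\sinh(z/2)$ and restrict to the line $q=e^{i\pi/3}t$, $t\in\mathbb R$. Its ends have $\operatorname{Im}z\to\pm2\pi/3$ and lie in the sectors of decay. The equation becomes $(P_1\psi_t)_t=(4\nu^2P_2+8P_3)\psi$, where

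$$P_1=e^{-i\pi/3}\sqrt{1+q^2},\qquad P_2=\frac1{P_1},\qquad P_3=-\frac{\sqrt s\,(1+2q^2)}{P_1}.$$

Therefore

$$\int_{\mathbb R}\Big(P_1|\psi_t|^2+4\nu^2P_2|\psi|^2+8P_3|\psi|^2\Big)dt=0 .\tag{17}$$

On this line $0\le\arg(1+q^2)\le\arg(1+2q^2)<2\pi/3$, and both moduli are at least $\sqrt3/2$. It follows that

$$\arg P_1\in[-\tfrac\pi3,0),\qquad\arg P_2\in(0,\tfrac\pi3],\qquad\arg P_3-\tfrac12\arg s\in[-\tfrac{2\pi}3,-\delta_0]$$

for some absolute $\delta_0>0$. The last quantity tends to $-\pi/3$ as $|t|\to\infty$.

*Real $s$.* Multiply (17) by $e^{-i\pi/3}$. All three terms have non-positive imaginary part, and that of the first is strictly negative. This contradiction completes (a).

*Upper bound.* We have $\operatorname{Im}P_1<0$ and $\arg P_3\in[-11\pi/12,-\delta_0]$. If $|s|^{1/2}>c_2\nu^2$ with $c_2$ large, then $\operatorname{Im}(4\nu^2P_2+8P_3)<0$ pointwise. This contradicts (17).

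*Lower bound.* Multiply (17) by $e^{i\pi/6}$ and take the real part. The $P_1$ weight is bounded below by a positive constant, and the $P_2$ weight is non-negative. The $P_3$ weight is at least a positive constant times $|s|^{1/2}$ for $|t|\ge t_1$, and is $O(|s|^{1/2})$ for $|t|\le t_1$. Hence

$$\int|\psi_t|^2+|s|^{1/2}\int_{|t|\ge t_1}|\psi|^2\le K|s|^{1/2}\sup_{|t|\le t_1}|\psi|^2,$$

with absolute constants $t_1$ and $K$. For any $R\ge t_1$, the Cauchy-Schwarz inequality gives

$$\sup_{|t|\le t_1}|\psi|^2\le\frac2R\int_R^{2R}|\psi|^2+6R\int|\psi_t|^2 .$$

Fix $R>2K$. If $6RK|s|^{1/2}<1$, the two inequalities force $\psi=0$. This proves (b).

*Existence.* Put $\sqrt s=\nu^2/2+\nu\alpha$ with $\alpha$ bounded, and rescale so that $q=\nu^{-1/2}e^{i\pi/3}t$. The equation becomes

$$(P_1\psi_t)_t=\frac{(8+16\alpha/\nu)\,t^2-8\alpha e^{i\pi/3}}{\sqrt{1+q^2}}\,\psi .$$

For $t$ beyond a fixed $t_0$ and large $\nu$, the coefficient on the right has real part at least $1$. By Lemma 5, the solution decaying at $t=+\infty$ converges, locally uniformly in $\alpha$, to the decaying solution of

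$$\psi_{\xi\xi}=-8(\alpha+\xi^2)\psi,\qquad\xi=e^{i\pi/3}t .$$

For this parabolic cylinder function, $\psi_\xi(0)$ is holomorphic in $\alpha$ and not identically zero. It vanishes at $\alpha=-i/(2\sqrt2)$, where $\psi=e^{i\sqrt2\,\xi^2}$. By Hurwitz's theorem, $\psi_t(0)$ vanishes at a nearby $\alpha$ for large $\nu$. The corresponding solution is even, so it decays at both ends and $D=0$. ∎
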